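\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\card}{\operatorname{card}}

\begin{document}

\title{Critical spectra and a converse to Landau's density theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\La\subset\R^n$ be a uniformly discrete set of density $D$ which is uniquely ergodic, for instance a regular model set or the vertex set of a Penrose tiling. We construct a compact set $K$ of measure exactly $D$, with null boundary, such that $\La$ is a set of sampling for every compact subset of the interior of $K$ and a set of interpolation for every neighborhood of $K$. Thus both inequalities of Landau are sharp for each such $\La$. For $n\geq2$, existence of the uniform density is not enough for this. Still, every uniformly discrete set admits interpolation with a spectrum whose measure is within a logarithmic factor of Landau's bound.
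\end{abstract}

\medskip\noindent{\sl Keywords}: Paley--Wiener space; Bernstein space; Set of sampling; Set of interpolation; Landau's theorem; Unique ergodicity

\section{Introduction}

\noindent{\bf 1.1.} We write $|x|:=\max|x_j|$ for $x\in\R^n$, $Q_r:=[-r,r]^n$, and $m$ for Lebesgue measure. The Fourier transform is normalized by
$$
\hat F(x):=\int_{\R^n}e^{2\pi i t\cdot x}F(t)\,dt .
$$
The spectrum $\spec f$ of a tempered distribution $f=\hat F$ is the support of $F$. For a compact set $S\subset\R^n$, the Paley--Wiener space $PW_S$ consists of the $L^2$-functions with spectrum in $S$, and the Bernstein space $B_S$ of the bounded ones.

Everywhere below $\La\subset\R^n$ is a non-empty uniformly discrete set:
\begin{equation}\label{sep}
|\lambda-\lambda'|\geq s>0,\qquad \lambda,\lambda'\in\La,\ \lambda\ne\lambda'.
\end{equation}
It is a set of sampling for $PW_S$ if the bounded operator $f\mapsto f|_\La$ from $PW_S$ to $l^2(\La)$ is bounded from below, and a set of interpolation if this operator is onto. For $B_S$ one uses $l^\infty(\La)$ instead. We say that $\La$ is a set of sampling (interpolation) {\it for $S$} if it is one for both $PW_S$ and $B_S$.

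The upper uniform density of $\La$ is
$$
D^+(\La):=\lim_{r\to\infty}\sup_{x\in\R^n}\frac{\card(\La\cap(x+Q_r))}{(2r)^n},
$$
and the lower one, $D^-(\La)$, is defined with $\inf$ in place of $\sup$. When they agree, $\La$ is said to have a uniform density.

On the line, such a set has a spectrum at which sampling turns into interpolation:

\medskip\noindent{\bf Theorem A} (Beurling \cite{b}, Kahane \cite{k1}) {\it Let $\La\subset\R$ have uniform density $D$. Then $\La$ is a set of sampling for every compact $S\subset(0,D)$, and a set of interpolation for every compact $S$ whose interior contains $[0,D]$.}

\medskip\noindent{\bf 1.2.} For general spectra, in any dimension, the density gives necessary conditions:

\medskip\noindent{\bf Theorem B} (Landau \cite{l}) {\it If $\La$ is a set of sampling for $PW_S$, then $m(S)\leq D^-(\La)$. If it is a set of interpolation for $PW_S$, then $m(S)\geq D^+(\La)$.}

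\medskip
Olevskii and Ulanovskii \cite{ou} showed that the second inequality is stable. If $n=1$ and a bounded family in $PW_S$ approximates the $\delta$-functions on $\La$ with $l^2$-error $d$, then $m(S)\geq(1-d^2)D^+(\La)$.

One may ask in two ways whether Theorem B is sharp. The first is to fix $S$ and look for $\La$ of nearly critical density. Such sets exist, see \cite{ma,mm,ou2,bv}. The second is to fix $\La$ and ask how small a spectrum of interpolation, and how large a spectrum of sampling, can be. For $n=1$ this is answered by Theorem A. For $n\geq2$ no spectrum of a fixed shape can replace the interval. Indeed, every bounded $S$ of positive measure fails to be a spectrum of interpolation for some lattice of arbitrarily small density, and of sampling for some lattice of arbitrarily large density (\cite{ou2}, Corollary 3.1).

The classical sufficient conditions in $\R^n$ involve distances between points instead of density. We shall use the following one (\cite{k2}, see also \cite{ou2}, sec.~5):
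\begin{equation}\label{ing}
\mbox{\it $\La$ is a set of interpolation for $PW_Q$, for every cube $Q$ of side $c_n/s$.}
\end{equation}
Here $c_n\geq1$ depends only on $n$. To my knowledge, spectra of nearly critical measure were known in $\R^n$, $n\geq 2$, only for sets of a special structure, such as periodic sets, products, certain perturbations of lattices \cite{ou2} and simple quasicrystals \cite{mm}. For general model sets, results away from the critical density are obtained in \cite{rs}.

\medskip\noindent{\bf 1.3.} We extend Theorem A to every dimension, with no arithmetical assumption on $\La$. It is only required that the local configurations of $\La$ have uniform statistics.

Let $X$ be the space of all sets satisfying (\ref{sep}), the empty set included. Convergence in $X$ means vague convergence of the counting measures, and $X$ is a compact metrizable space. Let $W(\La)$ be the closure in $X$ of the set of translates of $\La$. By an {\it invariant measure} we mean a translation-invariant Borel probability measure on $W(\La)$. The set $\La$ is {\it uniquely ergodic} if there is only one invariant measure. In this case the averages of any continuous function on $W(\La)$ over large cubes of translations converge uniformly, and so $\La$ has a uniform density.

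For sets of finite local complexity, unique ergodicity means that every finite pattern has a uniform frequency \cite{lms}. Examples are periodic sets, regular model sets \cite{sch} and linearly repetitive sets \cite{lp}. The last class contains the vertex sets of Penrose tilings.

\medskip\noindent{\bf Theorem 1} {\it Let $\La\subset\R^n$ be a uniquely ergodic set of density $D$.

\smallskip
(i) There is a compact set $K$ with
$$
m(K)=D,\qquad m(\partial K)=0,
$$
such that $\La$ is a set of sampling for every compact $S\subset\intr K$, and a set of interpolation for every compact $S$ with $K\subset\intr S$.

\smallskip
(ii) Let $S_1\subset S_2$ be compact sets such that $\La$ is a set of sampling for $PW_{S_1}$ and a set of interpolation for $PW_{S_2}$. Given a compact set $F\subset\intr S_1$ and an open set $\Omega\supset S_2$, there are an open set $U$ and a compact set $K$ with
$$
F\subset U\subset K\subset\Omega,\qquad m(U)=m(K)=D,
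$$
such that $\La$ is a set of sampling for every compact $S\subset U$, and a set of interpolation for every compact $S$ with $K\subset\intr S$.}

\medskip
Part (i) shows that both inequalities of Theorem B are sharp for each uniquely ergodic set. Part (ii) says that, up to an arbitrarily small margin, every spectrum of sampling can be enlarged, and every spectrum of interpolation can be reduced, to the critical measure. This seems to be new also for $n=1$. Nothing is claimed for $S=K$, and the example $\La=\Z\setminus\{0\}$ shows that a single spectrum with both properties need not exist.

In sec.~4 we consider arbitrary uniformly discrete sets. For $n\geq 2$, both assertions of part (i) may fail for a set with a uniform density, but Landau's bound for interpolation is always sharp up to a logarithmic factor. In sec.~5 we return to the setting of \cite{ou}, and show that approximation of most $\delta$-functions implies exact interpolation with a spectrum of almost the same measure.

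The set $K$ is obtained by removing from a large spectrum the leading frequencies of all functions which vanish on a typical element of $W(\La)$. This is modelled on the staircase of the ideal of a finite set of points \cite{mb} and on Okounkov bodies \cite{ok}. The main analytic step is the passage from a typical element of $W(\La)$ to all of them (Lemmas \ref{samp} and \ref{int}). Weak limits of translates come from Beurling \cite{b}, and counting concentrated functions from Landau \cite{l}. Invariant measures on $W(\La)$ have been applied to sampling problems by Enstad and Raum \cite{er} and by Ortega-Cerd\`a \cite{oc}, see also \cite{cr}. In \cite{oc} one also finds the replacement of points by bump functions, and an application of the Titchmarsh--Lions theorem to complete and minimal systems.

\section{Lemmas}

A measure $\nu=\sum_{\lambda\in\Ga}c_\lambda\delta_\lambda$ with $c\in l^p(\Ga)$ will be called an {\it $l^p$-measure on} $\Ga\in X$. Its spectrum is the support of the distribution $\sum c_\lambda e^{-2\pi i\lambda\cdot t}$. For every compact $S$ we have Bessel's inequality
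\begin{equation}\label{bes}
\Big\Vert\sum_{\lambda\in\Ga} c_\lambda e^{-2\pi i\lambda\cdot t}\Big\Vert_{L^2(S)}\leq C(S,s)\Vert c\Vert_{2}.
\end{equation}
The set $\Ga$ is a set of interpolation for $PW_S$ if and only if the opposite inequality holds, with some positive constant, for all finite sequences $c$.

A bounded function $h$ with compact spectrum has bounded derivatives. So it multiplies every tempered distribution $u$, and
$$
\spec(hu)\subset\spec h+\spec u .
$$

\medskip\noindent{\bf 2.1. Weak limits}

\medskip
The first lemma is essentially known, see \cite{b} and \cite{ou2}, sec.~2. We prove it in the form needed below.

\begin{lemma}\label{weak}
Let $K$ and $S$ be compact sets, $K\subset\intr S$.

(i) If no non-trivial $f\in B_S$ vanishes on a set from $W(\La)$, then $\La$ is a set of sampling for $K$.

(ii) If the spectrum of every non-trivial $l^\infty$-measure on every $\Ga\in W(\La)$ meets $K$, then $\La$ is a set of interpolation for $S$.

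(iii) If $\La$ is a set of sampling for $PW_S$, then so is every $\Ga\in W(\La)$. If $\La$ is a set of interpolation for $PW_S$, then the spectrum of every non-trivial $l^\infty$-measure on every $\Ga\in W(\La)$ meets $S$.
\end{lemma}

\noindent{\bf Proof}. Let $h$ be a Schwartz function with $h(0)=1$ and $\spec h\subset Q_\delta$, where $\delta$ is small. Set $h_x:=h(\cdot-x)$.

(i) Suppose $\La$ is not a set of sampling for $B_S$. Then there are $f_j\in B_S$ and $x_j\in\R^n$ with $\Vert f_j\Vert_\infty=1$, $|f_j(x_j)|>1/2$ and $\sup_\La|f_j|\to0$. Along a subsequence, $\La-x_j\to\Ga$ and $f_j(\cdot+x_j)\to f$ locally uniformly. The function $f\in B_S$ is non-trivial and vanishes on $\Ga$, a contradiction. So $\La$ is a set of sampling for $B_S$, and hence for $B_K$. If $f\in PW_K$, then $fh_x\in B_S$, so that
$$
|f(x)|^2\leq C\sum_{\lambda\in\La}|f(\lambda)|^2|h(\lambda-x)|^2 .
$$
It remains to integrate over $x$.

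(ii) Take real $\varphi,\psi\in C^\infty$, supported by $S$, such that $\varphi=1$ near $K$ and $\psi=1$ near $\supp\varphi+Q_\delta$. Every $l^\infty$-measure on $\La$ satisfies
\begin{equation}\label{sup}
\Vert c\Vert_\infty\leq C\Vert\nu*\hat\varphi\Vert_\infty .
\end{equation}
Otherwise, translating and passing to a limit as above, we would get a non-trivial $l^\infty$-measure $\nu$ on some $\Ga\in W(\La)$ with $\nu*\hat\varphi=0$, and its spectrum would miss $K$.

Let $\nu$ be a finitely supported measure on $\La$, and $f:=\nu*\hat\psi$. The spectrum of $h_\xi(\nu-f)$ misses $\supp\varphi$. So (\ref{sup}), applied to $h_\xi\nu$, gives
$$
|c_\xi|\leq C\Vert(h_\xi f)*\hat\varphi\Vert_\infty\leq C\Vert h_\xi f\Vert_p,\qquad \xi\in\La,\ p=1,2 .
$$
Summing the $p$-th powers, we get $\Vert c\Vert_p\leq C\Vert\nu*\hat\psi\Vert_p$. By the Hahn--Banach theorem, for every $a\in l^{p'}(\La)$, $1/p+1/p'=1$, there is $u\in L^{p'}$ with $(u*\hat\psi)|_\La=a$. The function $u*\hat\psi$ belongs to $B_S$ if $p=1$, and to $PW_S$ if $p=2$.

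(iii) Every $f\in PW_S$ satisfies $\sum_{k\in\Z^n}\sup_{k+Q_1}|f|^2<\infty$. Hence $\sum_{\lambda\in\Ga}|f(\lambda)|^2$ is a continuous function of $\Ga\in X$, which proves the first claim. The inequality opposite to (\ref{bes}) also passes from $\La$ to every $\Ga\in W(\La)$, and extends to all $c\in l^2(\Ga)$. If the spectrum of an $l^\infty$-measure $\nu$ on $\Ga$ misses $S$, then for small $\delta$ so does the spectrum of each $l^2$-measure $h_\xi\nu$. Therefore $h_\xi\nu=0$ for all $\xi$, and $\nu=0$. $\square$

\medskip\noindent{\bf 2.2. Concentration}

\medskip
Fix a continuous function $\beta$ supported by $Q_{s/3}$, $\Vert\beta\Vert_2=1$. Then $\Vert\nu*\beta\Vert_2=\Vert c\Vert_2$ for every $l^2$-measure on $\Ga\in X$. For a compact set $S$ and an open set $O$ put
$$
Z_S(\Ga):=\{f\in PW_S:\ f|_\Ga=0\},
$$
$$
N_O(\Ga):=\{\nu*\beta:\ \nu\mbox{ is an $l^2$-measure on }\Ga,\ \spec\nu\cap O=\emptyset\}.
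$$
Let $E$ stand for $Z_S$ or $N_O$. Each $E(\Ga)$ is a closed subspace of $L^2(\R^n)$ which consists of continuous functions, and $E(\Ga-x)=\{f(\cdot+x):f\in E(\Ga)\}$. The function
$$
q(\Ga):=\max\{|f(0)|^2:\ f\in E(\Ga),\ \Vert f\Vert_2\leq1\}
$$
is bounded on $X$. For any orthonormal basis $\{e_k\}$ of $E(\Ga)$ we have
\begin{equation}\label{ker}
q(\Ga-x)=\sum_k|e_k(x)|^2 .
\end{equation}

Suppose $\Ga_j\to\Ga$ and $f_j\in E(\Ga_j)$, $\Vert f_j\Vert_2\leq1$. Then a subsequence of $f_j$ converges pointwise to some $f\in E(\Ga)$, $\Vert f\Vert_2\leq1$. For $Z_S$ this holds because the unit ball of $PW_S$ is compact for locally uniform convergence. For $N_O$ it holds because a subsequence of the measures converges in the sense of tempered distributions, and $O$ is open. Thus $q$ is upper semicontinuous. Consequently, if probability measures $\mu_j$ on $X$ converge weakly to $\mu$, then
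\begin{equation}\label{usc}
\int q\,d\mu\geq\limsup_{j\to\infty}\int q\,d\mu_j .
\end{equation}

The equality $E(\Ga)=\{0\}$ means that $q(\Ga-x)=0$ for all $x$ with rational coordinates. So it defines a translation-invariant Borel subset of $X$.

\medskip\noindent{\bf Definition}: We call $E$ {\it negligible} if, for every invariant measure $\mu$, we have $E(\Ga)=\{0\}$ for $\mu$-almost every $\Ga$. Equivalently, $\int q\,d\mu=0$ for every invariant measure.

\begin{lemma}\label{conc}
Let $\Ga\in W(\La)$ and $\kappa>0$. Suppose that for every large $R$ the space $E(\Ga)$ has a subspace of dimension at least $\kappa R^n$, all of whose elements satisfy
\begin{equation}\label{half}
\int_{Q_{2R}}|f|^2\geq\frac12\Vert f\Vert_2^2 .
\end{equation}
Then $E$ is not negligible.
\end{lemma}

\noindent{\bf Proof}. Let $\mu_R$ be the distribution of $\Ga-x$, where $x$ is uniformly distributed in $Q_{2R}$. By (\ref{ker}) and (\ref{half}), $\int q\,d\mu_R\geq 4^{-n}\kappa/2$. Any weak limit point $\mu$ of $\mu_R$, $R\to\infty$, is an invariant measure, and $\int q\,d\mu>0$ by (\ref{usc}). $\square$

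\medskip\noindent{\bf 2.3. Multipliers}

\medskip
The next lemma turns a single function into a large space of concentrated ones. Observe that $f$ is allowed to tend to zero at infinity.

\begin{lemma}\label{mult}
Let $f\not\equiv0$ be a bounded function with compact spectrum, and let $\delta>0$. There is $\kappa>0$ such that for every large $R$ one can find a linear space $H_R\subset PW_{Q_\delta}$, $\dim H_R\geq\kappa R^n$, satisfying
\begin{equation}\label{tail}
|h(x)|\leq|x|^{-n}\Vert hf\Vert_2,\qquad |x|\geq R,\ h\in H_R .
\end{equation}
\end{lemma}

We need the Remez-type inequality of Brudnyi and Ganzburg \cite{bg}: if $Q\subset\R^n$ is a convex body, $Y\subset Q$ has positive measure, and $p$ is a polynomial of degree at most $k$, then
\begin{equation}\label{rem}
\sup_Q|p|\leq\Big(\frac{4n\,m(Q)}{m(Y)}\Big)^k\sup_Y|p| .
\end{equation}

\noindent{\bf Proof}. Let us first check that for every $\epsilon>0$
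\begin{equation}\label{log}
m\{x\in Q_R:\ |f(x)|<e^{-\epsilon R}\}=o(R^n),\qquad R\to\infty .
\end{equation}
Let $f(x_0)\ne0$. For every direction $\omega$, the function $u\mapsto f(x_0+u\omega)$ is a non-trivial entire function of exponential type, bounded on $\R$. Hence (\cite{ko}, ch.~III)
$$
\int_\R\frac{\big|\log|f(x_0+u\omega)|\big|}{1+u^2}\,du<\infty .
$$
So, for any fixed $C$, the integral of the numerator over $(0,CR)$ is $o(R^2)$. The set of $u\in(0,CR)$ where $|f(x_0+u\omega)|<e^{-\epsilon R}$ therefore has measure $o(R)$. Polar coordinates and dominated convergence give (\ref{log}).

Set
$$
\sigma(y):=\prod_{j=1}^n\frac{\sin\pi y_j}{\pi y_j}.
$$
Then $\spec\sigma=Q_{1/2}$, $|\sigma(y)|\leq1/(\pi|y|)$, and $\sigma\geq1/2$ on some cube $Q_r$, $0<r<1$. Fix $\theta\in(0,1/(2n))$ so small that
$$
\gamma:=\frac2\pi\,(8ne\,r^{-n})^\theta<1 .
$$
Let $N$ be the integer part of $\delta R$, and let $H_R$ consist of the functions
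$$
h(x)=p(x/R)\,\sigma^N(x/R),\qquad p\mbox{ is a polynomial},\ \deg p\leq\theta N .
$$
For large $R$ we have $H_R\subset PW_{Q_\delta}$ and $\dim H_R\geq(\theta N)^n/n!\geq\kappa R^n$.

Take $h\in H_R$, $h\ne0$. By analyticity $hf\not\equiv0$, so we may assume $\Vert hf\Vert_2=1$. Consider the set $Y$ of all $y\in Q_r$ such that
$$
|f(Ry)|\geq e^{-\theta N},\qquad |h(Ry)f(Ry)|\leq1 .
$$
The first condition fails on a set of measure $o(1)$ by (\ref{log}), and the second on a set of measure at most $R^{-n}$. So $m(Y)\geq m(Q_r)/2$ when $R$ exceeds a bound which does not depend on $h$. On $Y$ we have $|p|\leq2^Ne^{\theta N}$. For $|y|\geq1$ we apply (\ref{rem}) with $Q=Q_{|y|}$ and obtain
$$
|h(Ry)|\leq(8n\,r^{-n}|y|^n)^{\theta N}\,2^Ne^{\theta N}(\pi|y|)^{-N}\leq\gamma^N|y|^{-N/2}.
$$
For large $R$ the right-hand side is at most $(R|y|)^{-n}$. $\square$

\medskip\noindent{\bf 2.4. From almost every weak limit to $\La$}

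\medskip
In the following two lemmas $\La$ is an arbitrary uniformly discrete set.

\begin{lemma}\label{samp}
If $Z_S$ is negligible, then $\La$ is a set of sampling for every compact $K\subset\intr S$.
\end{lemma}

\noindent{\bf Proof}. Choose a compact set $K'$ and $\delta>0$ with $K\subset\intr K'$ and $K'+Q_\delta\subset S$. If the assertion fails, Lemma \ref{weak}(i) gives a non-trivial $f\in B_{K'}$ which vanishes on some $\Ga\in W(\La)$. The functions $hf$, $h\in H_R$, form a subspace of $Z_S(\Ga)$ of dimension at least $\kappa R^n$. By (\ref{tail}),
$$
\int_{|x|\geq R}|hf|^2\leq CR^{-n}\Vert hf\Vert_2^2 .
$$
By Lemma \ref{conc}, $Z_S$ is not negligible. $\square$

\medskip
The direct analogue for interpolation is false. For $\La=\Z\times\{0\}\subset\R^2$ the only invariant measure is the unit mass at the empty set. So every $N_O$ is negligible, while $\La$ is not a set of interpolation for a small square. It turns out that it suffices to add a closed surface to the spectrum.

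\begin{lemma}\label{int}
Let $\La$ be a set of interpolation for $PW_{S_0}$, and let $G\supset S_0$ be a bounded open set. Let $K\supset\partial G$ be a compact set such that $N_O$ is negligible for every open $O\supset K$. Then $\La$ is a set of interpolation for every compact $S$ with $K\subset\intr S$.
\end{lemma}

\noindent{\bf Proof}. Suppose not. By Lemma \ref{weak}(ii), some $\Ga\in W(\La)$ carries a non-trivial $l^\infty$-measure $\nu=\sum c_\lambda\delta_\lambda$ whose spectrum misses $K$. Since $\partial G\subset K$, the spectrum splits into a compact and a closed part,
$$
\Sigma_0:=\spec\nu\cap G,\qquad\Sigma_1:=\spec\nu\setminus G .
$$
By Lemma \ref{weak}(iii), $\Sigma_0\ne\emptyset$. Choose $\delta>0$ such that the sets $\Sigma_0+Q_\delta$, $\Sigma_1+Q_\delta$ and $K$ are pairwise disjoint. Let $O\supset K$ be the complement of $\spec\nu+Q_\delta$. Take a smooth compactly supported function $\chi$, equal to $1$ near $\Sigma_0+Q_\delta$ and to $0$ near $\Sigma_1+Q_\delta$. Then $f:=\nu*\hat\chi$ is a bounded function, $\spec f=\Sigma_0$, and $\spec(\nu-f)=\Sigma_1$.

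Apply Lemma \ref{mult} to $f$. For $h\in H_R$, the product $h\nu$ is an $l^2$-measure on $\Ga$ whose spectrum misses $O$. The spectra of $hf$ and $h(\nu-f)$ lie in $\Sigma_0+Q_\delta$ and $\Sigma_1+Q_\delta$, respectively. Hence
$$
(h\nu)*\hat\chi=hf ,
$$
and (\ref{bes}) gives
$$
\Vert hf\Vert_2^2\leq C\sum_{\lambda\in\Ga}|h(\lambda)c_\lambda|^2 ,
$$
where $C$ does not depend on $h$ and $R$. In particular, the map $h\mapsto h\nu$ is one-to-one. Together with (\ref{tail}), the last inequality yields
$$
\sum_{\lambda\in\Ga,\,|\lambda|\geq R}|h(\lambda)c_\lambda|^2\leq CR^{-n}\Vert hf\Vert_2^2\leq CR^{-n}\sum_{\lambda\in\Ga}|h(\lambda)c_\lambda|^2 .
$$
So, for large $R$, the functions $(h\nu)*\beta$, $h\in H_R$, satisfy (\ref{half}). They form a subspace of $N_O(\Ga)$ of dimension at least $\kappa R^n$. By Lemma \ref{conc}, $N_O$ is not negligible, a contradiction. $\square$

\medskip\noindent{\bf 2.5. Leading frequencies}

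\medskip
We order $\R^n$ by comparing first the sums $t_1+\dots+t_n$, then the coordinates $t_1$, then $t_2$, and so on. This total order is invariant under translations. Every non-empty compact set $\Sigma$ has a largest point $\max\Sigma$ and a smallest point $\min\Sigma$. These points do not change when $\Sigma$ is replaced by its convex hull.

The Titchmarsh--Lions theorem (\cite{h}, Theorem 4.3.3) states that for compactly supported distributions $F_1,F_2$, the convex hull of $\supp(F_1*F_2)$ is the sum of the convex hulls of $\supp F_1$ and $\supp F_2$. Since $\spec\bar g=-\spec g$, non-trivial functions $f$ and $g$ with compact spectra satisfy
\begin{equation}\label{tit}
\min\spec(\bar gf)=\min\spec f-\max\spec g .
\end{equation}

\begin{lemma}\label{lead}
Let $\Ga\in X$, and let $V\subset G$ be bounded open sets. Suppose that for every $\alpha\in V$ there are $g_0,g_1\in L^2(\R^n)$, $g_1\ne0$, with compact spectra such that
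$$
\spec g_0\subset G\setminus V,\quad\spec g_1\subset G,\quad\max\spec g_1=\alpha,\quad(g_0+g_1)|_\Ga=0 .
$$
If the spectrum of an $l^\infty$-measure $\nu$ on $\Ga$ misses $\overline G\setminus V$, then it misses $\overline G$.
\end{lemma}

\noindent{\bf Proof}. The set $\Sigma_0:=\spec\nu\cap\overline G$ is a compact subset of $V$. Suppose it is not empty. Write $\nu=f+\nu_1$, where $\spec f=\Sigma_0$ and $\spec\nu_1\cap\overline G=\emptyset$. Take the functions $g_0,g_1$ which correspond to $\alpha=\min\Sigma_0$. Then
$$
0=(\bar g_0+\bar g_1)\nu=\bar g_0\nu+\bar g_1\nu_1+\bar g_1f .
$$
Since $\spec g_0\cap\spec\nu=\emptyset$ and $\spec g_1\cap\spec\nu_1=\emptyset$, the spectra of the first two terms do not contain the origin. By (\ref{tit}), the spectrum of the third one does. This is a contradiction. $\square$

\section{Proof of Theorem 1}

We begin with part (ii). The sets $S_1$ and $F$ may be empty.

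\medskip\noindent{\bf 3.1.} Let $\mu$ be the invariant measure. Every translation-invariant Borel subset of $W(\La)$ has measure $0$ or $1$. Indeed, if its measure is positive, the normalized restriction of $\mu$ to it is again invariant, and so equals $\mu$.

Let ${\cal P}$ be the countable family of finite unions of open cubes with rational vertices. Each of the sets
$$
\{\Ga:\ Z_{\overline P}(\Ga)=\{0\}\},\qquad\{\Ga:\ N_P(\Ga)=\{0\}\},\qquad P\in{\cal P},
$$
has measure $0$ or $1$. Fix $\Ga_0\in W(\La)$ outside all those of measure $0$. Then for $E=Z_{\overline P}$ and for $E=N_P$, $P\in{\cal P}$, we have:
\begin{equation}\label{typ}
\mbox{if }E(\Ga_0)=\{0\},\mbox{ then $E$ is negligible.}
\end{equation}

\medskip\noindent{\bf 3.2.} Set
$$
A_r:=F+(-r,r)^n,\qquad G_r:=S_2+(-r,r)^n,\qquad0<r<r_0,
$$
where $r_0$ is so small that $\overline{A_r}\subset S_1$ and $\overline{G_r}\subset\Omega$. Consider all pairs $g_0,g_1\in L^2(\R^n)$ with compact spectra such that
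$$
\spec g_0\subset A_r,\qquad\spec g_1\subset G_r,\qquad g_1\ne0,\qquad(g_0+g_1)|_{\Ga_0}=0 .
$$
Let $T_r\subset G_r$ be the set of the points $\max\spec g_1$ for all such pairs.

Multiplication of both functions by $e^{2\pi it\cdot x}$ shifts their spectra by $t$ and preserves the zeros of the sum. Hence $T_r$ is open, and $T_r+Q_\rho\subset T_{r+\rho}$. It follows that $\overline{T_r}\subset T_{r'}$ for $r<r'$, so the boundaries $\partial T_r$ are pairwise disjoint. Only countably many of them can have positive measure. The same applies to $\partial A_r$ and $\partial G_r$. We fix $r$ for which all three boundaries have measure zero, and drop it from the notation.

Define
$$
V:=T\setminus\overline A,\qquad K:=\overline G\setminus V,\qquad U:=A\cup\big(G\setminus(\overline T\cup\overline A)\big).
$$
Then $K$ is compact, $U$ is open, $F\subset U\subset K\subset\Omega$ and $\partial G\subset K$. Moreover, $K\setminus U\subset\partial A\cup\partial G\cup\partial T$, so that
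\begin{equation}\label{eq}
m(U)=m(K).
\end{equation}

\medskip\noindent{\bf 3.3.} Let $S\subset U$ be compact. Choose $P\in{\cal P}$ with $S\subset P$ and $\overline P\subset U$, and take $g\in Z_{\overline P}(\Ga_0)$. The two parts of $U$ are open and disjoint. So $g=g_0+g_1$, where the spectra of $g_0$ and $g_1$ are compact subsets of $A$ and of $G\setminus(\overline T\cup\overline A)$, respectively.

If $g_1\ne0$, then $\max\spec g_1\in T$ by the definition of $T$, which is impossible. Hence $g=g_0\in PW_{S_1}$, and $g=0$ by Lemma \ref{weak}(iii). By (\ref{typ}), $Z_{\overline P}$ is negligible. Lemma \ref{samp} shows that $\La$ is a set of sampling for $S$.

\medskip\noindent{\bf 3.4.} Since $A\subset G\setminus V$, the sets $\Ga_0$, $V$ and $G$ satisfy the assumptions of Lemma~\ref{lead}. So, if the spectrum of an $l^2$-measure on $\Ga_0$ misses $K$, then it misses $\overline G\supset S_2$. By Lemma \ref{weak}(iii), such a measure is zero. Thus $N_P(\Ga_0)=\{0\}$ whenever $P\in{\cal P}$ contains $K$, and $N_P$ is negligible by (\ref{typ}).

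Every open $O\supset K$ contains such a set $P$, and $N_O(\Ga)\subset N_P(\Ga)$. Hence Lemma \ref{int} applies with $S_0=S_2$. It shows that $\La$ is a set of interpolation for every compact $S$ with $K\subset\intr S$.

\medskip\noindent{\bf 3.5.} By Theorem B, steps 3.3 and 3.4 imply $m(U)\leq D\leq m(K)$. Together with (\ref{eq}), this proves part (ii).

\medskip\noindent{\bf 3.6.} To get part (i), take $F=S_1=\emptyset$, and let $S_2$ be a cube from (\ref{ing}). Then $A$ is empty, $G$ is an open cube and $K=\overline G\setminus T$. Hence $\intr K=G\setminus\overline T=U$, and $m(\partial K)=m(K\setminus U)=0$. $\square$

\section{Arbitrary uniformly discrete sets}

{\bf 4.1.} Denote by $M(\La)$ the infimum of $m(S)$ over all compact sets $S$ such that $\La$ is a set of interpolation for $PW_S$. Always $M(\La)\geq D^+(\La)$, and Theorem~1 gives equality for uniquely ergodic sets. The bound $M(\La)\leq(c_n/s)^n$, which follows from (\ref{ing}), takes no account of the density. We show that the dependence on $s$ is at most logarithmic, and that the equality may fail.

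\medskip\noindent{\bf Theorem 2} {\it (i) Let $\La\subset\R^n$ satisfy (\ref{sep}). Set $D:=D^+(\La)$, $a:=2nc_n/s$ and
$$
\Delta:=\{t\in[0,\infty)^n:\ t_1+\dots+t_n\leq a\},
$$
$$
K:=\{t\in\Delta:\ t_1t_2\cdots t_n\leq D\}\cup\partial\Delta .
$$
Then $\La$ is a set of interpolation for every compact $S$ with $K\subset\intr S$. In particular, $M(\La)=0$ if $D=0$, and otherwise
\begin{equation}\label{hyp}
M(\La)\leq C(n)\,D\,\log^{n-1}\frac e{Ds^n}.
\end{equation}

(ii) Let $n\geq2$ and let $p$ be a prime. There is a set $\La\subset\Z^n$ of uniform density $D=p^{1-n}$ such that
$$
M(\La)\geq\Big(n-\frac{n-1}p\Big)D,
$$
while $m(S)\leq D/p$ whenever $\La$ is a set of sampling for $PW_S$.}

\medskip\noindent{\bf Remark 1}. The set $K$ in part (i) depends only on $n$, $s$ and $D$.

\medskip\noindent{\bf Remark 2}. By part (ii), the ratio $M(\La)/D^+(\La)$ can exceed any number less than $n$. I do not know whether it is bounded for a fixed $n\geq2$, that is, whether the logarithm in (\ref{hyp}) can be removed.

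\medskip\noindent{\bf 4.2. Proof of Theorem 2}

\medskip
We need an almost sure form of Landau's sampling theorem.

\begin{lemma}\label{lan}
Let $S$ be compact, $m(S)>D^+(\La)$, and let $\mu$ be an invariant measure. Then $Z_S(\Ga)\ne\{0\}$ for $\mu$-almost every $\Ga$.
\end{lemma}

\noindent{\bf Proof}. Suppose not. Restricting $\mu$ to the invariant set where $Z_S(\Ga)=\{0\}$ and normalizing, we may assume that $\int q\,d\mu=0$, where $q$ corresponds to $Z_S$.

Let $\Ga$ have distribution $\mu$, let $x$ be independent of $\Ga$ and uniformly distributed in $Q_R$, and let $\mu_R$ be the distribution of $(\Ga\cap Q_R)-x$ in $X$. With probability tending to one, this set coincides with $\Ga-x$ on $Q_{\sqrt R}$. Since $\Ga-x$ has distribution $\mu$, we see that $\mu_R\to\mu$ weakly.

The codimension of $Z_S(\Ga\cap Q_R)$ in $PW_S$ is at most $\card(\Ga\cap Q_R)$, and every orthonormal basis of $PW_S$ satisfies $\sum|e_k(x)|^2\equiv m(S)$. So, by (\ref{ker}),
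$$
\int_{Q_R}q\big((\Ga\cap Q_R)-x\big)\,dx\geq m(S)(2R)^n-\card(\Ga\cap Q_R).
$$
The last cardinality is at most $(D^+(\La)+o(1))(2R)^n$, uniformly in $\Ga\in W(\La)$. Now (\ref{usc}) gives $\int q\,d\mu\geq m(S)-D^+(\La)>0$, a contradiction. $\square$

\medskip\noindent{\bf 1.} Let $G:=\intr\Delta$ and $V:=\{t\in G:\ t_1\cdots t_n>D\}$, so that $K=\overline G\setminus V$. The simplex $G$ contains a closed cube $S_0$ of side $c_n/s$. By (\ref{ing}), $\La$ is a set of interpolation for $PW_{S_0}$.

Let $\mu$ be any invariant measure. By Lemma \ref{lan}, almost every $\Ga$ has the following property: $Z_B(\Ga)\ne\{0\}$ for every closed box $B$ with rational vertices and $m(B)>D$. Fix such a set $\Ga$.

Given $\alpha\in V$, choose one of these boxes inside $(0,\alpha_1)\times\dots\times(0,\alpha_n)$, and a non-trivial $g\in Z_B(\Ga)$. The vector $\tau:=\alpha-\max\spec g$ has positive coordinates. The function $g_1(x):=e^{2\pi i\tau\cdot x}g(x)$ vanishes on $\Ga$, and $\max\spec g_1=\alpha$. Every $t\in\spec g_1$ has positive coordinates. By the definition of the order, it also satisfies $\sum t_j\leq\sum\alpha_j<a$. Hence $\spec g_1\subset G$.

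\medskip\noindent{\bf 2.} So Lemma \ref{lead} applies to $\Ga$, with $g_0=0$. Together with Lemma \ref{weak}(iii), it shows that $N_O(\Ga)=\{0\}$ for every open $O\supset K$. Thus all these $N_O$ are negligible, and the first assertion of (i) follows from Lemma \ref{int}. Therefore $M(\La)\leq m(K)$. If $D=0$, then $m(K)=0$. Otherwise $0<D\leq s^{-n}\leq a^n$, and
$$
m(K)\leq m\{t\in[0,a]^n:\ t_1\cdots t_n\leq D\}=D\sum_{j=0}^{n-1}\frac1{j!}\log^j\frac{a^n}D .
$$
This gives (\ref{hyp}).

\medskip\noindent{\bf 3.} We turn to part (ii). For a non-zero vector $v\in\F_p^n$, let $L_v$ be the lattice of all $x\in\Z^n$ which are congruent modulo $p$ to a multiple of $v$. Its dual lattice is
$$
L_v^*=\{j/p:\ j\in\Z^n,\ j\cdot v\equiv0\ (\mbox{mod }p)\}.
$$
Split $\Z^n$ into the cells $pk+\{0,\dots,p-1\}^n$, $k\in\Z^n$. Each cell contains exactly $p$ points of each $L_v$. Label the cells by the vectors $v$ so that every label fills arbitrarily large cubes. Let $\La$ coincide with $L_v$ on the cells labelled by $v$. Then $\La$ has uniform density $D=p^{1-n}$, and every $L_v$ belongs to $W(\La)$. As in the proof of Lemma \ref{weak}(iii), the sampling and interpolation properties of $\La$ in $PW_S$ pass to every $L_v$.

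\medskip\noindent{\bf 4.} A lattice $L$ is a set of interpolation for $PW_S$ if and only if the translates of $S$ by $L^*$ cover almost every point at least once. It is a set of sampling if and only if they cover almost every point at most once (\cite{ou2}, Proposition 3.3). For $t\in[0,1/p)^n$ and $j\in\F_p^n$ set
$$
w_t(j):=\card\big(S\cap(t+j/p+\Z^n)\big),
$$
so that
$$
m(S)=\int_{[0,1/p)^n}\sum_{j\in\F_p^n}w_t(j)\,dt .
$$

Suppose $\La$ is a set of interpolation for $PW_S$. Then, for almost every $t$, the support of $w_t$ meets every affine hyperplane of $\F_p^n$. By the theorem of Jamison \cite{j} and Brouwer and Schrijver \cite{bs}, a set with this property has at least $n(p-1)+1$ points. Hence $m(S)\geq(n(p-1)+1)p^{-n}$, as required.

Suppose $\La$ is a set of sampling for $PW_S$. Then, for almost every $t$, the sum of $w_t$ over each affine hyperplane is at most $1$. Since $n\geq2$, any two points lie in a common hyperplane, and so $\sum_jw_t(j)\leq1$. Hence $m(S)\leq p^{-n}=D/p$. $\square$

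\section{Approximation of $\delta$-functions}

{\bf 5.1.} For $\xi\in\La$ we also write $\delta_\xi$ for the function on $\La$ equal to $1$ at $\xi$ and to $0$ elsewhere. In \cite{ou}, approximation of these functions is shown to force a large spectrum. Lemma \ref{int} gives a result in the opposite direction.

\medskip\noindent{\bf Theorem 3} {\it Let $\La\subset\R^n$ satisfy (\ref{sep}), and let $S$ be compact. Suppose that for every $d>0$ there are a set $\La_d\subset\La$ with $D^+(\La_d)\leq d$ and functions $f_\xi\in PW_S$, $\xi\in\La\setminus\La_d$, such that
\begin{equation}\label{app}
\sup_{\xi}\Vert f_\xi\Vert_2<\infty,\qquad\Vert f_\xi|_\La-\delta_\xi\Vert_{l^2(\La)}\leq d .
\end{equation}
Let $G$ be any open ball which contains a closed cube of side $c_n/s$. Then $\La$ is a set of interpolation for every compact set whose interior contains $S\cup\partial G$.}

\medskip
The bound for the norms may depend on $d$ in an arbitrary way. The assumption of the theorem holds when $\La$ is a set of interpolation for $PW_S$, and $m(\partial G)=0$. So we get

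\medskip\noindent{\bf Corollary 1} {\it For every uniformly discrete $\La\subset\R^n$, the number $M(\La)$ is the infimum of the measures of the compact sets $S$ which satisfy the assumption of Theorem 3.}

\medskip\noindent{\bf Remark 3}. The sphere $\partial G$ cannot be omitted in Theorem 3. Indeed, take $\La=\La_d=\Z\times\{0\}$, and let $S$ be a small square.

\medskip\noindent{\bf 5.2. Proof of Theorem 3}

\medskip
By (\ref{ing}) and Lemma \ref{int}, it suffices to show that $N_O$ is negligible for every open $O\supset S$. Let $q$ correspond to $N_O$.

Fix $\Ga=\lim(\La-x_j)\in W(\La)$ and $d>0$. We may assume that $\La_d-x_j$ converges to a set $\Ga_d\subset\Ga$, and then $D^+(\Ga_d)\leq d$. Every $\xi\in\Ga\setminus\Ga_d$ is a limit of points $\xi_j-x_j$ with $\xi_j\in\La\setminus\La_d$. By (\ref{app}), a subsequence of the functions $f_{\xi_j}(\cdot+x_j)$ converges locally uniformly to some $f\in PW_S$, and
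$$
\Vert f|_\Ga-\delta_\xi\Vert_{l^2(\Ga)}\leq d .
$$
If the spectrum of an $l^2$-measure $\sum c_\lambda\delta_\lambda$ on $\Ga$ misses $O$, then $\sum c_\lambda\overline{f(\lambda)}=0$. Hence $|c_\xi|\leq d\Vert c\Vert_2$ for every $\xi\in\Ga\setminus\Ga_d$. The translates $\beta(\cdot-\lambda)$, $\lambda\in\Ga$, have disjoint supports, and so
$$
\int_{Q_R}q(\Ga-x)\,dx\leq d^2\card(\Ga\cap Q_{R+s})+\card(\Ga_d\cap Q_{R+s}).
$$
Thus the upper limit of the averages of $q(\Ga-x)$ over $Q_R$ is at most $d^2D^+(\La)+d$. Since $d$ is arbitrary, these averages tend to zero for every $\Ga\in W(\La)$. By invariance and dominated convergence, $\int q\,d\mu=0$ for every invariant measure $\mu$. $\square$

\end{document}
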